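\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Ph}[1]{\langle\Phi #1\rangle}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{On the non-emptiness of moduli spaces of finite flat models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and notation}

Fix a prime $p$ and a finite extension $K$ of $\Q_p$, with residue field $k$, ramification index $e$ and absolute Galois group $G_K$. Put $f=[k:\F_p]$ and choose a finite field $\F$ into which $k$ embeds. We write $R=(k\otimes_{\F_p}\F)[[u]]$, and $\phi$ for the continuous endomorphism of $R$ that is the Frobenius on $k$, is the identity on $\F$ and sends $u$ to $u^p$. The ring $R$ is a product of copies of $\F[[u]]$ indexed by the embeddings $\tau:k\to\F$. For a tuple $a=(a_\tau)$ of integers, $u^a\in R[1/u]$ is the element with components $u^{a_\tau}$. Integers are identified with constant tuples.

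An \emph{\'etale $\phi$-module} of rank $d$ is a free $R[1/u]$-module $M$ of rank $d$ with a $\phi$-semilinear map $\Phi:M\to M$ that takes a basis to a basis. Extending $\F$ to an algebraic closure $\bar\F$ gives $\bar R=(k\otimes\bar\F)[[u]]$ and $\bar M=M\otimes_R\bar R$. A \emph{lattice} in $M$ or $\bar M$ is the span of a basis over $R$ or $\bar R$, and lattices in $M$ are also regarded as lattices in $\bar M$. The lattice spanned by $\Phi(\M)$ is written $\Ph{\M}$. Given tuples $a\le b$, we call $\M$ \emph{$[a,b]$-admissible} if
\begin{equation}\label{adm}
u^b\M\subset\Ph{\M}\subset u^a\M .
\end{equation}
Let $\inv(\M)=(\inv(\M)_\tau)$ be the elementary divisors of $\Ph{\M}$ relative to $\M$, in decreasing order for each $\tau$. For a tuple $\mu$ of dominant elements of $\Z^d$, the \emph{closed Kisin variety} of Pappas and Rapoport \cite{PR} is the projective variety with
\[
X_{\le\mu}(M)(\bar\F)=\{\M\subset\bar M\mid \inv(\M)_\tau\le\mu_\tau\text{ for all }\tau\},
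\]
where $\le$ is the dominance order.

These spaces go back to Kisin \cite{Ki}. For odd $p$ he attaches an \'etale $\phi$-module to a representation of $G_K$ over $\F$. If the representation has a finite flat model, its models correspond to the $[0,e]$-admissible lattices. The closed Kisin varieties inside this moduli space govern the Barsotti--Tate lifts of given Hodge type.

This paper is about the question of when these spaces are non-empty. For affine Deligne--Lusztig varieties the corresponding question is answered by Mazur's inequality and its converse (\cite{KR}, \cite{Ga}). For Kisin varieties it is listed as open in \cite{CN}. Hellmann \cite{He} treats $d=2$, $k=\F_p$ by computing in the building, and for reducible $M$ of rank two the extensions allowed by certain Hodge types are determined in \cite{GLS}. For absolutely irreducible $M$, Chen and Nie \cite{CN} reduce the question to the existence of a cocharacter satisfying an inequality; such $M$ are tamely ramified. On the side of Galois modules, Raynaud \cite{Ra} and Fontaine \cite{Fo1} found necessary conditions for a finite flat model to exist, and Abrashkin \cite{Ab} obtained a characterization for modules killed by $p$ when $e=1$. Our criteria allow arbitrary wild ramification and arbitrary heights.

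To state them, put $\cK=k((u))$ and $\cO=k[[u]]$. Let $\cK^s$ be a separable closure of $\cK$, with ring of integers $\cO^s$ and valuation $v$ normalized by $v(u)=1$. Extend $\Phi$ to $M\otimes_\cK\cK^s$ by the $p$-th power map on $\cK^s$, and set
\[
V(a)=\{x\in M\otimes_\cK\cK^s\mid \Phi x=u^ax\},\qquad \Omega(a)=\cO^s\cdot V(a).
\]
Thus $V(0)$ is the Galois representation associated with $M$, and for an integer $a$ we have $\Omega(a)=u^{a/(p-1)}\Omega(0)$. We approximate these modules from inside and from outside by lattices in $M$:
\begin{align*}
\M^+(a)&=M\cap\Omega(a),\\
\M^-(b)&=\text{the smallest lattice $\M\subset M$ with }\Omega(b)\subset\M\otimes_\cO\cO^s .
\end{align*}
Finally, put $\Phi_a(\M)=u^{-a}\Ph{\M}$.

\begin{theo}\label{A}
Let $M$ be an \'etale $\phi$-module and $a\le b$. There is an $[a,b]$-admissible lattice in $\bar M$ if and only if
\begin{equation}\label{crit}
\M^-(b)\subset\M^+(a).
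\end{equation}
In that case the smallest and the largest admissible lattice are
\[
\M_{\min}=\sum_{n\ge0}\Phi_a^n(\M^-(b)),\qquad
\M_{\max}=\bigcap_{n\ge0}\Phi_b^n(\M^+(a)).
\]
\end{theo}

When $k=\F_p$, we write $|\nu|$ for the sum of the entries of $\nu\in\Z^d$, and $\deg\M=|\inv(\M)|$.

\begin{theo}\label{B}
Assume $k=\F_p$. Let $\mu=(b,\dots,b,c,a,\dots,a)$ with $a\le c\le b$, where $a$ and $b$ occur any number of times, possibly zero. Then $X_{\le\mu}(M)\neq\emptyset$ if and only if \eqref{crit} holds and
\[
\deg\M_{\max}\le|\mu|\le\deg\M_{\min},\qquad
|\mu|\equiv\deg\M_{\max}\pmod{p-1}.
\]
\end{theo}

For $d\le3$ every $\mu$ has this form. In arbitrary rank the theorem covers all of Kisin's spaces whose Hodge type is parallel, or parallel up to one (Corollary \ref{lifts}). Our next result holds for every residue field.

\begin{theo}\label{C}
\noindent (i) Suppose that $M$ has a perfect alternating $R[1/u]$-bilinear form with $(\Phi x,\Phi y)=\varepsilon u^{a+b}\phi((x,y))$ for some $\varepsilon\in R^\times$. Then $\bar M$ contains a self-dual $[a,b]$-admissible lattice if and only if \eqref{crit} holds.

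\noindent (ii) Let $d=2$ and $\mu_\tau=(b_\tau,a_\tau)$. Then $X_{\le\mu}(M)\ne\emptyset$ if and only if \eqref{crit} holds and $\bigwedge^2M$ contains a lattice $\mathfrak L$ with $\Ph{\mathfrak L}=u^{a+b}\mathfrak L$.
\end{theo}

The criterion \eqref{crit} has an analogue for Hopf orders. It applies directly to $G_K$-modules of any exponent and gives a sharp converse to Fontaine's bound on the different. Let $v_p$ be the valuation of $\bar K$ with $v_p(p)=1$.

\begin{theo}\label{Dthm}
\noindent (i) A finite $G_K$-module $T$ has a finite flat model over $\cO_K$ if and only if every character $T\to\bar K^\times$ is an $\cO_{\bar K}$-linear combination of $G_K$-equivariant functions $T\to\cO_{\bar K}$.

\noindent (ii) Let $L/K$ be a finite Galois extension with group $G$, and let $n\ge1$. All finite $(\Z/p^n)[G]$-modules have finite flat models if and only if
\[
v_p(\D_{L/K})\le\frac1{p^{n-1}(p-1)}.
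\]
\end{theo}

We do not obtain a criterion for general $\mu$ when $d\ge4$, or when $d=3$ and $k\ne\F_p$. In these cases \eqref{crit}, with $a$ and $b$ the extreme entries of $\mu$, is only shown to be necessary. We do show that, already for $d=3$, the answer cannot be an inequality $\mu\ge\nu$ for a Newton point $\nu$, even if $\nu$ is allowed to depend on $|\mu|$ (Remark \ref{nonewton}).

The proofs are elementary, and several ingredients are known. The module $\Omega(0)$ is the fixed point of $\Phi$ in the building that is used in \cite{PR} and \cite{He}. The largest $\Phi$-stable lattice and the estimate behind the necessity of \eqref{crit} go back to \cite{Fo2}. That extremal admissible lattices exist as soon as one admissible lattice does is due to Raynaud \cite{Ra} for group schemes and to Caruso and Liu \cite{CL} in general. Theorem \ref{Dthm}(i) is a short argument in the style of Larson \cite{La}, which may be known to experts. The main new step is Proposition \ref{cyclic}: the quotient of two consecutive admissible lattices is a cyclic module.

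\section{The extremal lattices}

The aim of this section is Theorem \ref{A}. We first solve the two inclusions in \eqref{adm} separately.

\begin{lem}\label{digits}
Every $x\in\bar M$ has a unique expression $x=\sum_{j=0}^{p-1}u^j\Phi(x_j)$ with $x_j\in\bar M$. For a lattice $\M$, we have $x\in\Ph{\M}$ if and only if all $x_j$ lie in $\M$. In particular $\M\mapsto\Ph{\M}$ commutes with sums and intersections.
\end{lem}

\begin{proof}
The map $\phi$ is bijective on $k\otimes\bar\F$, so $\bar R=\bigoplus_{j=0}^{p-1}u^j\phi(\bar R)$, and likewise for $\bar R[1/u]$. Apply this to the coordinates of $x$ in the image under $\Phi$ of a basis of $\M$.
\end{proof}

Since $u^{-a}\Phi$ makes $M$ an \'etale $\phi$-module over $\cK$, we have $V(a)\otimes_{\F_p}\cK^s=M\otimes_\cK\cK^s$ (\cite{Fo2}, A1.2). Choose a finite extension $\cK'\subset\cK^s$ of $\cK$ such that $V(a)$ and $V(b)$ lie in $M'=M\otimes_\cK\cK'$. Let $\cO'$ be its ring of integers, with $\cO$-basis $(\omega_i)$. For $c\in\{a,b\}$ the module $\Omega'(c)=\cO'\cdot V(c)$ is an $\cO'$-lattice in $M'$, and
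\begin{equation}\label{fixed}
\Ph{\Omega'(c)}=u^c\,\Omega'(c).
\end{equation}
We have $\M^+(a)=M\cap\Omega'(a)$. Writing the elements of $\Omega'(b)$ as $\sum x_i\otimes\omega_i$, we see that $\M^-(b)$ exists and is the $\cO$-span of all the coefficients $x_i$. Both modules are finitely generated, span $M$ and are stable under $\F$, so they are lattices.

For $\cO'$-lattices $\Lambda_1,\Lambda_2$ in $M'$ put
\[
s(\Lambda_1,\Lambda_2)=\min\{v(z)\mid z\in\cK'^\times,\ z\Lambda_1\subset\Lambda_2\}.
\]
This number is $\le0$ exactly when $\Lambda_1\subset\Lambda_2$. It is increasing in $\Lambda_1$, decreasing in $\Lambda_2$, and invariant under linear automorphisms of $M'$. A basis adapted to both lattices shows that
\begin{equation}\label{dilate}
s(\Ph{\Lambda_1},\Ph{\Lambda_2})=p\,s(\Lambda_1,\Lambda_2).
\end{equation}

\begin{prop}\label{onesided}
\noindent (i) $\M^+(a)$ is the largest lattice $\M\subset\bar M$ with $\Phi_a(\M)\subset\M$.

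\noindent (ii) $\M^-(b)$ is the smallest lattice $\M\subset\bar M$ with $\M\subset\Phi_b(\M)$.
\end{prop}

\begin{proof}
Every lattice in $\bar M$ is defined over a finite extension of $\F$, and the formation of $\M^+(a)$ and $\M^-(b)$ commutes with such extensions. So we need only consider lattices $\M\subset M$. Put $\Lambda=\M\otimes_\cO\cO'$.

(i) By \eqref{fixed}, $\Phi$ maps $\M^+(a)$ into $M\cap u^a\Omega'(a)=u^a\M^+(a)$. Now suppose $\Ph{\M}\subset u^a\M$, and let $s=s(\Lambda,\Omega'(a))$. By \eqref{fixed} and \eqref{dilate},
\[
ps=s(\Ph{\Lambda},u^a\Omega'(a))\le s(u^a\Lambda,u^a\Omega'(a))=s .
\]
Hence $s\le0$, that is, $\M\subset\M^+(a)$.

(ii) Applying $u^{-b}\Phi$ to $\Omega'(b)\subset\M^-(b)\otimes\cO'$ gives $\Omega'(b)\subset\Phi_b(\M^-(b))\otimes\cO'$. By minimality, $\M^-(b)\subset\Phi_b(\M^-(b))$. Now suppose $u^b\M\subset\Ph{\M}$, and let $s=s(\Omega'(b),\Lambda)$. Then
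\[
ps=s(u^b\Omega'(b),\Ph{\Lambda})\le s(u^b\Omega'(b),u^b\Lambda)=s .
\]
Hence $s\le0$, that is, $\M^-(b)\subset\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A lattice is admissible if and only if $\Phi_a(\M)\subset\M\subset\Phi_b(\M)$. For such a lattice Proposition \ref{onesided} gives, for every $n\ge0$,
\[
\Phi_a^n(\M^-(b))\subset\Phi_a^n(\M)\subset\M\subset\Phi_b^n(\M)\subset\Phi_b^n(\M^+(a)).
\]
So \eqref{crit} is necessary, and $\M_{\min}\subset\M\subset\M_{\max}$.

Conversely, assume \eqref{crit}. We must show that $\M_{\min}$ and $\M_{\max}$ are admissible lattices. Note that $\Phi_a(\mathfrak N)\subset\Phi_b(\mathfrak N)$ for every lattice $\mathfrak N$, because $a\le b$.

All terms of the sum defining $\M_{\min}$ lie in $\M^+(a)$, so $\M_{\min}$ is a lattice. It satisfies
\[
\M_{\min}=\M^-(b)+\Phi_a(\M_{\min}).
\]
Thus it contains $\Phi_a(\M_{\min})$. Both summands lie in $\Phi_b(\M_{\min})$, the first by Proposition \ref{onesided}(ii). So $\M_{\min}$ is admissible.

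It follows that $\M_{\min}\subset\M_{\max}\subset\M^+(a)$, so $\M_{\max}$ is a lattice. By Lemma \ref{digits},
\[
\M_{\max}=\M^+(a)\cap\Phi_b(\M_{\max}).
\]
Thus it lies in $\Phi_b(\M_{\max})$. Both terms contain $\Phi_a(\M_{\max})$, the first by Proposition \ref{onesided}(i). So $\M_{\max}$ is admissible.
\end{proof}

\section{The structure of a minimal inclusion}

We now examine two admissible lattices with no admissible lattice between them. Throughout this section we work in $\bar M$. After replacing $\Phi$ by $u^{-a}\Phi$, we may assume that the admissibility condition is $[0,h]$, where $h=b-a\ge0$.

In the notation of Lemma \ref{digits}, put
\[
\Psi(x)=(u^hx)_{p-1}.
\]
This is a twist of the usual Cartier operator. Both $\Phi$ and $\Psi$ are $\bar\F$-linear. We number the embeddings $\tau$ by $i\in\Z/f$ in such a way that $\Phi$ raises the index of a component by one. Then $\Psi$ lowers it by one. For $r\in\bar R$, write $u^hr=\sum_{j=0}^{p-1} u^j\phi(r_j)$. The definition gives
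\begin{equation}\label{rel}
r\Psi(x)=\Psi(\phi(r)x),\qquad \Psi(r\Phi(x))=r_{p-1}\,x .
\end{equation}
In particular
\begin{equation}\label{incl}
\bar R\,\Psi(x)\subset\Psi(\bar Rx),\qquad \Psi(\bar R\,\Phi(x))\subset\bar Rx .
\end{equation}
If $r=u^n$ with $n\ge0$, every component of $r_{p-1}$ is zero or a non-negative power of $u$. By induction on $l$ we obtain:
\begin{equation}\label{mono}
\text{on each component, $\Psi^lu^n\Phi^l$ is zero or is $u^c$ for some $c\ge0$.}
\end{equation}

\begin{lem}\label{stable}
A lattice is $[0,h]$-admissible if and only if it is stable under $\Phi$ and $\Psi$.
\end{lem}

\begin{proof}
We have $(u^hx)_j=\Psi(u^{p-1-j}x)$ for $0\le j\le p-1$. By Lemma \ref{digits}, the inclusion $u^h\M\subset\Ph{\M}$ is therefore equivalent to $\Psi(\M)\subset\M$.
\end{proof}

\begin{prop}\label{cyclic}
Let $\M'\subsetneq\M$ be admissible lattices in $\bar M$, and assume that no admissible lattice lies strictly between them. Then $\M/\M'$ is a cyclic $\bar R$-module.
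\end{prop}

\begin{proof}
The operators $\Phi$ and $\Psi$ act on the finite-dimensional $\bar\F$-vector space $N=\M/\M'=\bigoplus_iN_i$. Call an $\bar R$-submodule of $N$ \emph{stable} if both operators preserve it. By Lemma \ref{stable}, the only stable submodules are $0$ and $N$. We have to show that every $N_i$ is cyclic over $A=\bar\F[[u]]$.

Let $N[u]\neq0$ be the kernel of $u$. It is preserved by $\Psi$, since $u\Psi=\Psi u^p$. At least one of the following three cases occurs.

\smallskip
\emph{(a) $\Phi$ is not nilpotent on $N$.} Then $\Phi^f$ has an eigenvector $x$ with non-zero eigenvalue in some $N_i$. The submodule $\sum_{n=1}^fA\,\Phi^nx$ contains $x$ and is preserved by $\Phi$. By \eqref{incl} it is also preserved by $\Psi$, so it equals $N$. Its $f$ generators lie in different components, which proves the claim.

\smallskip
\emph{(b) $\Phi$ is nilpotent on $N$, and $\Psi$ is not injective on $N[u]$.} Choose $x\neq0$ in some $N_i$ with $ux=\Psi x=0$. By \eqref{incl} the submodule $\sum_{n\ge0}A\,\Phi^nx$ is stable, so it equals $N$. It therefore suffices to show that $\Phi^fx=0$.

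Let $P$ be the submodule generated by $\Phi(N)$. We have $P\neq N$ because $\Phi$ is nilpotent. Consider
\[
Q=\{y\in N\mid \Psi^l(\bar Ry)\subset P\text{ for all }l\ge0\}.
\]
This is a submodule of $P$. It is stable by \eqref{incl} and the inclusion $\bar R\,\Phi(N)\subset P$. Hence $Q=0$.

We check that $\Phi^fx\in Q$. For $l<f$ and $n\ge0$, \eqref{mono} gives
\[
\Psi^l(u^n\Phi^fx)\in A\,\Phi^{f-l}x\subset P .
\]
The operator $\Psi^fu^n\Phi^f$ acts on $N_i$ as zero or as $u^c$. Here $c=0$ is impossible, because $\Phi^f$ is not injective on $N_i$. So this operator kills $x$, and $\Psi^l(u^n\Phi^fx)=0$ for all $l\ge f$. Thus $\Phi^fx\in Q=0$.

\smallskip
\emph{(c) $\Psi$ is injective on $N[u]$.} Choose an eigenvector $x$ of $\Psi^f$ in some $N_i\cap N[u]$, and let $S$ be the $\bar\F$-span of $x,\Psi x,\dots,\Psi^{f-1}x$. This is an $\bar R$-submodule with one-dimensional components, and $\Psi(S)=S$. By \eqref{incl} the submodule
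\[
\{y\in N\mid \Psi^l(\bar Ry)\subset S\text{ for all sufficiently large }l\}
\]
is stable. It contains $S$, so it equals $N$. If $y\in N[u]$, then $\Psi^ly\in S=\Psi^l(S)$ for some $l$, and injectivity gives $y\in S$. Hence $N[u]=S$. Every $N_i$ is thus an $A$-module of finite length with one-dimensional socle, and so it is cyclic.
\end{proof}

\begin{cor}\label{lengthone}
If $k=\F_p$, then $\dim_{\bar\F}\M/\M'=1$ in Proposition \ref{cyclic}.
\end{cor}

\begin{proof}
The module $\M/\M'$ is cyclic, say of length $m\ge1$. Hence $\Ph{\M}/\Ph{\M'}$ is cyclic of length $pm$. Multiplication by $u^h$ is a linear map from the first module to the second. Its image is killed by $u^m$ and therefore consists of multiples of $u^{(p-1)m}$. Since $(p-1)m+1\ge p$, we get
\[
u^h(u\M+\M')\subset u^p\Ph{\M}+\Ph{\M'}=\Ph{(u\M+\M')}.
\]
The lattice $u\M+\M'$ is also stable under $\Phi$, so it is admissible. It differs from $\M$ by Nakayama's lemma. Hence it equals $\M'$, and $m=1$.
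\end{proof}

\section{The totally ramified case}

Here we assume $k=\F_p$ and determine the degrees of the admissible lattices.

\begin{theo}\label{degrees}
Assume \eqref{crit}. The degrees of the $[a,b]$-admissible lattices in $\bar M$ are exactly the integers
\[
\deg\M_{\max}+(p-1)j,\qquad 0\le j\le\dim_{\F}\M_{\max}/\M_{\min}.
\]
The largest of them is $\deg\M_{\min}$.
\end{theo}

\begin{proof}
If $\M'\subset\M$ has colength $j$, then $\Ph{\M'}\subset\Ph{\M}$ has colength $pj$. Hence $\deg\M'=\deg\M+(p-1)j$. Every admissible lattice lies between $\M_{\min}$ and $\M_{\max}$, so no other degrees occur. By Corollary \ref{lengthone}, all steps in a maximal chain of admissible lattices from $\M_{\max}$ to $\M_{\min}$ have colength one. So every $j$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\nu\in\Z^d$ be dominant with $|\nu|=|\mu|$. If $\nu\le\mu$, then all entries of $\nu$ lie in $[a,b]$. Conversely, if all entries lie in $[a,b]$, then
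\[
\nu_1+\dots+\nu_j\le\min\{jb,\ |\mu|-(d-j)a\}=\mu_1+\dots+\mu_j
\]
for all $j$, by the shape of $\mu$. Thus $X_{\le\mu}(M)(\bar\F)$ is the set of $[a,b]$-admissible lattices of degree $|\mu|$. Now apply Theorems \ref{A} and \ref{degrees}.
\end{proof}

For the first application, let $p$ be odd. Let $\rho$ be a $d$-dimensional representation of $G_K$ over $\F$ that has a finite flat model, and let $M$ be the $\phi$-module attached to it in \cite{Ki}. A Hodge type is a family $\mathbf v=(v_\psi)$ of integers in $[0,d]$, indexed by the $e$ embeddings $\psi:K\to\bar\Q_p$. By (\cite{Ki}, Prop.~2.4.6 and Cor.~2.4.10), $\rho$ has a Barsotti--Tate lift of type $\mathbf v$ over some finite extension of $\Q_p$ if and only if $X_{\le\mu}(M)\neq\emptyset$, where $\mu_i=\#\{\psi\mid v_\psi\le d-i\}$.

\begin{cor}\label{lifts}
In this situation, suppose that any two $v_\psi$ differ by at most one. Form $\M_{\min}$ and $\M_{\max}$ for $[a,b]=[0,e]$. Then $\rho$ has a Barsotti--Tate lift of type $\mathbf v$ if and only if $de-\sum_\psi v_\psi$ is one of the integers listed in Theorem \ref{degrees}.
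\end{cor}

\begin{proof}
We have $\mu=(e,\dots,e,c,0,\dots,0)$ for some $c$, and $|\mu|=de-\sum_\psi v_\psi$.
\end{proof}

For permutation representations the criterion depends only on the discriminant, however wild the ramification is.

\begin{cor}\label{perm}
Let $E/\cK$ be a totally ramified separable extension of degree $d$, whose discriminant has valuation $\Delta$. Take $\F=\F_p$ and $M=E$ with $\Phi(x)=x^p$. Let $\mu=(b,\dots,b,c,0,\dots,0)$ with $0\le c\le b$. Then $X_{\le\mu}(M)\ne\emptyset$ if and only if
\[
\tfrac{p-1}2\Delta\le|\mu|\le db-\tfrac{p-1}2\Delta,\qquad
|\mu|\equiv\tfrac{p-1}2\Delta\pmod{p-1}.
\]
\end{cor}

\begin{proof}
Let $\mathfrak p$ be the maximal ideal of $\cO_E$, so that the different is $\mathfrak p^\Delta$. The module $\Omega(0)$ consists of all $\cO^s$-valued functions on the set of $\cK$-embeddings $E\to\cK^s$. Hence $\M^+(0)=\cO_E$.

Since $\Omega(0)$ is self-dual for the trace form, $\M^-(b)$ is the dual of
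\[
E\cap u^{-b/(p-1)}\Omega(0)=\mathfrak p^{-n},\qquad n=\lfloor db/(p-1)\rfloor .
\]
So $\M^-(b)=\mathfrak p^{n-\Delta}$, and \eqref{crit} reads $(p-1)\Delta\le db$. This also follows from the inequalities in the statement, so we may assume it. The ideal $\mathfrak p^{n-\Delta}$ is then stable under $\Phi$ and equals $\M_{\min}$.

Write $\cO_E=\cO[x]$, and let $g$ be the minimal polynomial of $x$. Then $\Ph{\cO_E}=\cO[x^p]$, and the derivative of the minimal polynomial of $x^p$ takes the value $g'(x)^p$ at $x^p$. Consequently $\cO[x^p]$ has discriminant of valuation $p\Delta$ and conductor $\mathfrak p^{(p-1)\Delta}$ (\cite{Se}, III, \S6). The conductor contains $u^b$, so $\M_{\max}=\cO_E$. Comparing discriminants gives $\deg\cO_E=(p-1)\Delta/2$.

By Theorem \ref{degrees}, the possible degrees are $(p-1)(\Delta/2+j)$ with $0\le j\le n-\Delta$. This is the assertion.
\end{proof}

\begin{rem}\label{nonewton}
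For fixed $|\mu|$, the set of $\mu$ with $X_{\le\mu}(M)\neq\emptyset$ need not be closed under meets. Let $p$ be odd and define $M$ of rank $3$ by
\[
\Phi m_0=m_0,\qquad \Phi m_1=um_0+u^{p+1}m_1,\qquad \Phi m_2=m_1+u^2m_2 .
\]
Let $\M=\langle m_0,m_1,m_2\rangle$ and $\M'=\langle m_0,u^{-1}m_1,um_2\rangle$. The matrices of $\Phi$ in these bases are
\[
\begin{pmatrix}1&u&0\\0&u^{p+1}&1\\0&0&u^2\end{pmatrix},\qquad
\begin{pmatrix}1&u^{1-p}&0\\0&u^{2}&u^{p+1}\\0&0&u^{p+1}\end{pmatrix}.
\]
Their minors show that $\inv(\M)=(p+3,0,0)$ and $\inv(\M')=(p+1,p+1,1-p)$. The meet of these two elements is $\nu=(p+1,2,0)$. We claim that $X_{\le\nu}(M)$ is empty.

Put $w(x)=\max\{n\mid x\in u^n\M\}$ for $0\ne x\in\bar M$. If $x\equiv\sum c_im_i$ modulo $u\M$ with $c_i\in\bar\F$, then $\Phi x\equiv(c_0+c_1u)m_0+c_2m_1$ modulo $u^2\M$. Hence $w(\Phi x)\le p\,w(x)+1$ for all $x\neq 0$, and this is less than $w(x)$ when $w(x)<0$. So every $\Phi$-stable lattice is contained in $\M$. A point of $X_{\le\nu}(M)$ would be $\Phi$-stable of degree $p+3$, hence equal to $\M$. But $\inv(\M)\not\le\nu$.
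\end{rem}

\section{The symplectic case}

We return to an arbitrary residue field $k$ and arbitrary tuples $a\le b$. The lattices in Theorem \ref{C}(i) are the points of the closed Kisin variety for the group of symplectic similitudes and the coweights $(b_\tau,\dots,b_\tau,a_\tau,\dots,a_\tau)$.

\begin{proof}[Proof of Theorem \ref{C}]
(i) The condition is necessary by Theorem \ref{A}. Assume that it holds, and write $\M^\vee$ for the dual of a lattice $\M\subset\bar M$. Applying $\Phi$ to a pair of dual bases shows that
\[
\Ph{\M}^\vee=u^{-a-b}\Ph{(\M^\vee)}.
\]
Dualizing \eqref{adm}, we see that $\M^\vee$ is admissible whenever $\M$ is. In particular $\M_{\min}\subset\M_{\min}^\vee$.

Among the admissible lattices with $\M\subset\M^\vee$, choose a maximal one. Suppose $\M\ne\M^\vee$, and let $\M_1$ be minimal among the admissible lattices with $\M\subsetneq\M_1\subset\M^\vee$. By Proposition \ref{cyclic}, $\M_1=\M+\bar Rx$ for some $x\in\M^\vee$. The form is integral on $\M\times\M$ and on $\M\times\{x\}$, and $(x,x)=0$. Hence $\M_1\subset\M_1^\vee$, contrary to the choice of $\M$. So $\M$ is self-dual.

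(ii) A point $\M$ of $X_{\le\mu}(M)$ is $[a,b]$-admissible, and we may take $\mathfrak L=\bigwedge^2\M$, which is defined over $\F$ because it has rank one. So the conditions are necessary.

Conversely, a generator of $\mathfrak L$ turns the exterior product into a form as in (i). Let $\M$ be a self-dual admissible lattice. Then $\bigwedge^2\M=\mathfrak L$. For every $\tau$ the two entries of $\inv(\M)_\tau$ therefore have sum $a_\tau+b_\tau$. They lie in $[a_\tau,b_\tau]$, so $\inv(\M)_\tau\le\mu_\tau$.
\end{proof}

\section{Relation to Fontaine's theorem}

Let $L$ be the field generated over $K$ by the points of a finite flat commutative group scheme over $\cO_K$ killed by $p^n$. Fontaine \cite{Fo1} proved that $v_p(\D_{L/K})<n+\frac1{p-1}$. In this last section we go in the opposite direction, from a bound on the different to the existence of a model. We use a standard description of the different.

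\begin{lem}\label{diff}
Let $E'/E$ be a finite separable extension of local fields, and let $\Sigma$ be the set of its embeddings into a separable closure $E^s$. Regard the elements of $E'$ as functions on $\Sigma$, and let $\delta_\sigma$ be the characteristic function of $\sigma\in\Sigma$. For $z\in E^s$, the function $z\delta_\sigma$ lies in the $\cO_{E^s}$-span of $\cO_{E'}$ if and only if $z\in\sigma(\D_{E'/E})\cO_{E^s}$.
\end{lem}

\begin{proof}
Let $(\omega_i)$ be an $\cO_E$-basis of $\cO_{E'}$, and let $(\omega_i^*)$ be the dual basis for the trace form. The $\omega_i$ form a basis of the $E^s$-valued functions on $\Sigma$, and
\begin{equation}\label{delta}
\delta_\sigma=\sum_i\sigma(\omega_i^*)\,\omega_i .
\end{equation}
The claim follows, since the $\omega_i^*$ span $\D_{E'/E}^{-1}$.
\end{proof}

\begin{prop}
Let $\cK'/\cK$ be a finite Galois extension with group $G$, and let $h\ge0$ be an integer. Every \'etale $\phi$-module $M$ with $V(0)\subset M\otimes_\cK\cK'$ has a $[0,h]$-admissible lattice if and only if $h\ge(p-1)\,v(\D_{\cK'/\cK})$.
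\end{prop}

\begin{proof}
For $[a,b]=[0,h]$, condition \eqref{crit} says that $u^{h/(p-1)}V(0)$ lies in the $\cO^s$-span of $\M^+(0)$. Take $\omega_i$ and $\omega_i^*$ as in the last proof. For $x\in V(0)$, the elements $y_i=\sum_{g\in G}g(\omega_ix)$ lie in $\M^+(0)$. By \eqref{delta} we have $x=\sum_i\omega_i^*y_i$. So the inequality is sufficient.

For $M=\cK'\otimes_{\F_p}\F$, with $\Phi$ induced by the $p$-th power map of $\cK'$, the space $V(0)$ contains the functions $\delta_\sigma$, and $\M^+(0)=\cO_{\cK'}\otimes\F$. By Lemma \ref{diff} the inequality is necessary.
\end{proof}

For $G_K$-modules, the span of the characters takes the place of $\Omega(b)$, and the maximal order takes the place of $\M^+(a)$.

\begin{proof}[Proof of Theorem \ref{Dthm}]
(i) Let $H$ be the Hopf algebra of equivariant functions $T\to\bar K$. Its maximal order $\widetilde H$ consists of the functions with values in $\cO_{\bar K}$. The finite flat models of $T$ are the spectra of the Hopf orders $B\subset H$, and all of these orders lie in $\widetilde H$.

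Suppose that $B$ exists. A character $\chi$ is a $\bar K$-point of the Cartier dual of $\operatorname{Spec}B$. The dual is finite over $\cO_K$, so this point is integral. This means that $\chi\in B\otimes\cO_{\bar K}\subset\widetilde H\otimes\cO_{\bar K}$.

Conversely, choose a finite extension $K'/K$ such that all characters lie in $H\otimes_KK'$, and an $\cO_K$-basis $(\omega_i)$ of $\cO_{K'}$. Write $\chi=\sum_i\chi_i\otimes\omega_i$ with $\chi_i\in H$, and let $C$ be the $\cO_K$-span of the $\chi_i$, for all $\chi$ and $i$. The characters form a basis of $H\otimes K'$, so $C$ spans $H$ over $K$.

The comultiplication sends $\chi$ to $\chi\otimes\chi\in(C\otimes C)\otimes\cO_{K'}$. Comparing the coefficients of $\omega_i$ shows that it maps $C$ into $C\otimes C$. In the same way, the antipode preserves $C$ and the counit maps $C$ into $\cO_K$. The hypothesis says that $C\subset\widetilde H$. Hence the $\cO_K$-algebra generated by $C$ is finite over $\cO_K$, and it is a Hopf order.

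(ii) Let $\zeta$ be a primitive $p^n$-th root of unity. The inequality in the statement says that $\D_{L/K}$ divides $\zeta-1$.

Assume this, and let $T$ be a finite $(\Z/p^n)[G]$-module. Then $\widetilde H$ is a product, over the orbits of $G$ in $T$, of the rings of integers of intermediate fields $L'$. Each $\D_{L'/K}$ divides $\D_{L/K}$. For a character $\chi$, all values of $\chi-1$ are divisible by $\zeta-1$. Lemma \ref{diff}, applied to each orbit, gives $\chi-1\in\widetilde H\otimes\cO_{\bar K}$. By (i), $T$ has a finite flat model.

Conversely, suppose that $T=(\Z/p^n)[G]$ has a finite flat model. Let $\chi$ be the character with value $\zeta$ at the identity of $G$ and value $1$ at the other elements of $G$. Restricting to the orbit $G\subset T$, we see from (i) that $(\zeta-1)\delta_1$ lies in the $\cO_{\bar K}$-span of $\cO_L$. By Lemma \ref{diff}, $\D_{L/K}$ divides $\zeta-1$.
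\end{proof}

\end{document}
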